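# A counterexample to Rognes's connectivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Rognes's connectivity conjecture: in every characteristic there is a Euclidean domain $R$ whose common basis complex $\mathrm{CB}_3(R)$ is not $2$-connected. We work in the *Day convolution* category of functors on free $R$-modules, where both the Steinberg modules and the differential forms on affine spaces assemble into monoids. Comparing these monoids yields an invariant of $H_2(\mathrm{CB}_3(R))$ with values in $3$-forms, which we evaluate on an explicit cycle with ten triangles.

Furthermore, we show that the Steinberg monoid of $R$ is not quadratic (hence not Koszul), and that the third layer of the rank filtration of the K-theory spectrum of $R$ has non-zero $\pi_3$.

## 1 Introduction

The idea of studying algebraic K-theory one rank at a time goes back to Quillen [Qui73], who used it to prove finite generation for rings of integers. In 1992 Rognes [Rog92] lifted this idea to the level of spectra. He filtered the K-theory spectrum of free $R$-modules by rank and identified the layers as homotopy orbits
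$$\mathrm{Fil}_n\mathbf K(R)/\mathrm{Fil}_{n-1}\mathbf K(R)\simeq\big(\Sigma^\infty\Sigma\,\mathrm{CB}_n(R)\big)_{h\mathrm{GL}_n(R)}.\tag{1.1}$$
The **common basis complex** $\mathrm{CB}_n(R)$ has the proper non-zero free summands of $R^n$ as vertices. A set of summands forms a simplex if there is a basis of $R^n$ such that each of them is spanned by a subset of this basis. Rognes showed that the homology of this complex vanishes above degree $2n-3$, and he predicted that it also vanishes below that degree.

**Conjecture 1.0.1** (connectivity conjecture [Rog92, Conjecture 12.3]). If $R$ is a local ring or a Euclidean domain, then $\mathrm{CB}_n(R)$ is $(2n-4)$-connected.

For a Euclidean domain and $n=2$, this is the Euclidean algorithm. Galatius, Kupers and Randal-Williams [GKRW] obtained a version for the homotopy orbits over infinite fields. Miller, Patzt and Wilson [MPW] then proved the conjecture for all fields. A combinatorial model of the complex was given by Brück, Piterman and Welker [BPW24]. To our knowledge, no counterexample was known.

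### 1.1 A monoidal perspective

Walde [Wal16] categorifies Hall algebras by replacing *functions* on a $2$-Segal simplicial groupoid [DK19] with *functors* out of it. The result is a monoidal category, in which families of representations can themselves be multiplied.

For direct sum decompositions of free modules, this product is the usual Day convolution, under which the Steinberg modules $\mathrm{St}(V)$ form a monoid. This monoid was introduced by Miller, Nagpal and Patzt [MNP20], who proved that it is Koszul over a field, and it was related to common basis complexes in [MPW].

Over a Euclidean domain, $\mathrm{St}$ is generated in rank one. Imposing only the relations of rank two gives its **quadratic cover** $\mathrm Q\twoheadrightarrow\mathrm{St}$. We denote the kernel by $\mathrm{Rel}$.

**Proposition 1.1.1** (see Section 3). For every Euclidean domain $R$ there is a $\mathrm{GL}_3(R)$-equivariant homomorphism
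$$c\colon H_2(\mathrm{CB}_3(R))\longrightarrow\mathrm{Rel}(R^3).$$

**Example 1.1.2.** Bykovskiĭ's presentation [Byk03] shows that $\mathrm{Rel}$ vanishes for $R=\mathbb Z$. The analogous presentation fails for certain Euclidean number rings [KMPW22]. That failure does not by itself imply $\mathrm{Rel}\neq0$, because $\mathrm Q$ allows *all* relations of rank two and not only the three-term ones.

### 1.2 Can we detect relations of rank three?

To show that $\mathrm{Rel}\neq 0$, we need to recognize the ideal generated by the relations of rank two.

**Question 1.2.1.** Is there a second monoid in which this ideal becomes computable?

Differential forms provide one. Let $F$ be the fraction field of $R$, and let $F_0\subseteq F$ be a subfield which contains all units of $R$. We send a basis with coordinate functions $a_1,\dots,a_n$ to the form $\mathrm{dlog}\,a_1\wedge\dots\wedge\mathrm{dlog}\,a_n$, with differentials taken over $F_0$. This assignment is multiplicative, and it sends relations of rank two to *constant* forms. In rank three, every non-zero form coming from the ideal therefore has a pole along a hyperplane, and so it cannot be constant.

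**Theorem 1.2.2** (see Sections 4 and 5.1). Let $R$ be a Euclidean domain and let $F_0\subseteq F$ be as above. There is a $\mathrm{GL}_3(R)$-invariant homomorphism
$$\Phi\colon\mathrm{Rel}(R^3)\longrightarrow\Omega^3_{F/F_0}$$
with the following property. If $x_1,x_2,x_3\in R$ are non-zero and each of them is congruent to a unit modulo each of the other two, then
$$\mathrm{dlog}\,x_1\wedge\mathrm{dlog}\,x_2\wedge\mathrm{dlog}\,x_3$$
lies in the image of $\Phi\circ c$.

**Remark 1.2.3.** The subdivision formula behind $\Phi$ (Lemma 4.1.3) is the differential-form version of the cocycle which Suslin [Sus84] used to map the homology of $\mathrm{GL}_n$ to Milnor K-theory. The argument with poles (Lemma 4.2.3) is modeled on Milnor's treatment of rational function fields [Mil70].

### 1.3 A counterexample

It remains to find a ring with enough units to satisfy the congruences, but so few that they generate only a small subfield.

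**Theorem 1.3.1** (see Section 5.3). For every field $k$ there is a Euclidean domain $R\supset k$ such that
$$H_2(\mathrm{CB}_3(R))\neq0.$$
In particular, Conjecture 1.0.1 is false. More precisely:

1. The coinvariants $H_2(\mathrm{CB}_3(R))_{\mathrm{GL}_3(R)}$ are not finitely generated. They have infinite rank if $\operatorname{char}k=0$.
2. The same holds for $\pi_3\big(\mathrm{Fil}_3\mathbf K(R)/\mathrm{Fil}_2\mathbf K(R)\big)$, so the conjecture fails even after passing to homotopy orbits.
3. The Steinberg monoid of $R$ is not quadratic, hence not Koszul.

The ring $R$ is a localization of a polynomial ring in infinitely many variables over $k$, and it has stable rank one. The rank $n=3$ is the smallest in which the conjecture can fail.

**Remark 1.3.2.** We do not decide the conjecture for local rings or for $\mathbb Z$, and we make no claim about ranks $n\geqslant4$. The target of $\Phi$ vanishes if the units generate $F$, as they do for local domains, and also if $F$ is a global field.

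### 1.4 Notations and conventions

- Throughout, $R$ is a Euclidean domain with Euclidean function $\nu\colon R\setminus\{0\}\to\mathbb N$ and fraction field $F$.
- Modules are free of finite rank. We write $V_F:=F\otimes_RV$.
- A **line** (resp. **plane**) in $V$ is a summand of rank one (resp. two). Summands of $V$ correspond bijectively to subspaces of $V_F$.
- Lines are **independent** if they are linearly independent over $F$. They form a **frame** if $V$ is their direct sum.
- Homology has integer coefficients and is computed with oriented simplicial chains.
- We write $\mathrm{dlog}\,a:=da/a$.

## 2 The Steinberg monoid

### 2.1 The Hall monoidal category of free modules

Let $\mathcal X_n$ be the groupoid of modules $V$ with an ordered decomposition $V=V_1\oplus\dots\oplus V_n$. Merging, dropping and inserting summands makes $\mathcal X$ into a simplicial groupoid. It satisfies $\mathcal X_n\simeq\mathcal X_1^n$, hence it is $2$-Segal.

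By [Wal16, Sections 4 and 5], every $2$-Segal simplicial groupoid gives a monoidal structure on the functor category $[\mathcal X_1,\mathbf{Ab}]$. The product is given by pulling back and left Kan extending along the span
$$\mathcal X_1\times\mathcal X_1\longleftarrow\mathcal X_2\longrightarrow\mathcal X_1.$$
In our case the $2$-fiber of the second map over $V$ is the set of decompositions of $V$. So the product is the Day convolution
$$(A\boxtimes B)(V)=\bigoplus_{V=V'\oplus V''}A(V')\otimes B(V'').$$

A **monoid** is thus a functor $A$ with natural, associative and unital products $A(V')\otimes A(V'')\to A(V'\oplus V'')$. The **ideal** generated by a subfunctor $J\subseteq A$ is the image of $A\boxtimes J\boxtimes A\to A$.

### 2.2 Frames and apartments

**Definition 2.2.1.** Let $\mathrm{Fr}(V)$ be the abelian group generated by the ordered frames $[L_1,\dots,L_n]$ of $V$, where permuting the lines multiplies the symbol by the sign of the permutation. Concatenation makes $\mathrm{Fr}$ into a monoid.

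For $V$ of rank $n\geqslant 2$, the Tits building $T(V)$ is the complex of flags of proper non-zero summands. The **Steinberg module** is $\mathrm{St}(V):=\widetilde H_{n-2}(T(V))$. In ranks zero and one we put $\mathrm{St}(V):=\mathbb Z$.

Any $n$ independent lines define an **apartment class** $\langle L_1,\dots,L_n\rangle\in\mathrm{St}(V)$. In rank two it is the $0$-chain $L_2-L_1$. In rank three it is the hexagon
$$L_1\to L_{12}\to L_2\to L_{23}\to L_3\to L_{31}\to L_1,$$
where $L_{ij}$ is the plane containing $L_i$ and $L_j$. We use the following classical presentation.

**Theorem 2.2.2** (Lee–Szczarba [LS76, §3]). The group $\mathrm{St}(V)$ is presented by the symbols $\langle L_1,\dots,L_n\rangle$, for all $n$-tuples of lines, subject to the following relations.

- **(S1)** The symbol vanishes if the lines are dependent.
- **(S2)** The symbol is alternating.
- **(S3)** $\sum_{i=0}^n(-1)^i\langle L_0,\dots,\widehat{L_i},\dots,L_n\rangle=0$.

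For a tuple $\beta=(v_1,\dots,v_n)$ and a further entry $w$, we denote by $\beta[i\mapsto w]$ the tuple in which $v_i$ is replaced by $w$. With this notation, (S3) reads
$$\langle\beta\rangle=\sum_{i=1}^n\langle\beta[i\mapsto w]\rangle.\tag{2.1}$$
Concatenation respects (S1)–(S3). Hence $\mathrm{St}$ is a monoid, and taking apartment classes is a homomorphism of monoids $\pi\colon\mathrm{Fr}\to\mathrm{St}$.

**Lemma 2.2.3** (Ash–Rudolph [AR79]). The map $\pi$ is surjective.

*Proof.* Let $\beta=(v_1,\dots,v_n)$ be vectors in $V$ with determinant $d\neq0$. We show by induction on $\nu(d)$ that the apartment class of their lines lies in the image of $\pi$.

If $d$ is a unit, then the lines form a frame. Otherwise choose $w\in V$ outside the $R$-span of $\beta$, and write $w=\sum_i(b_i/d)v_i$ with $b_i\in R$. After subtracting multiples of the $v_i$ from $w$, we may assume that each $b_i$ is zero or satisfies $\nu(b_i)<\nu(d)$. The tuple $\beta[i\mapsto w]$ has determinant $b_i$, so we conclude by (2.1). □

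### 2.3 The quadratic cover

For a module $P$ of rank two, let $\Gamma(P)$ be the graph whose vertices are the lines and whose edges are the frames. Then $\pi\colon\mathrm{Fr}(P)\to\mathrm{St}(P)$ is the boundary map of this graph. By Lemma 2.2.3, the graph $\Gamma(P)$ is connected. The kernel $J(P)$ of $\pi$ is generated by the closed paths in $\Gamma(P)$.

**Definition 2.3.1.** The **quadratic cover** $\mathrm Q$ is the quotient of $\mathrm{Fr}$ by the ideal generated by the groups $J(P)$. We put $\mathrm{Rel}:=\ker(\mathrm Q\to\mathrm{St})$, and we call $\mathrm{St}$ **quadratic** if $\mathrm{Rel}=0$.

Explicitly, for $V$ of rank three, $\mathrm Q(V)$ is the quotient of $\mathrm{Fr}(V)$ by the elements
$$\sum_{i=1}^m[L,\ell_{i-1},\ell_i],\tag{2.2}$$
where $V=L\oplus P$ and $\ell_0,\dots,\ell_m=\ell_0$ is a closed path in $\Gamma(P)$.

**Construction 2.3.2.** Let $V=L\oplus P$ have rank three, and let $\ell,\ell'\subset P$ be lines. Choose a path $\ell=\ell_0,\dots,\ell_m=\ell'$ in $\Gamma(P)$ and put
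$$\{L;\ell,\ell'\}:=\sum_{i=1}^m[L,\ell_{i-1},\ell_i]\in\mathrm Q(V).$$
By (2.2), this element does not depend on the path, and
$$\{L;\ell,\ell'\}+\{L;\ell',\ell''\}=\{L;\ell,\ell''\}.$$
Let $p_{L,P}(\ell)$ be the path $L\to L\oplus\ell\to\ell\to P$ in $T(V)$. The hexagon of a frame $[L,\ell_{i-1},\ell_i]$ is $p_{L,P}(\ell_{i-1})-p_{L,P}(\ell_i)$, hence
$$\pi\{L;\ell,\ell'\}=p_{L,P}(\ell)-p_{L,P}(\ell').\tag{2.3}$$

## 3 From common bases to relations

Let $V=R^3$ and $\mathrm{CB}:=\mathrm{CB}_3(R)$. A frame $B$ spans a simplex $\Delta_B$ with six vertices, namely its three lines and their three pairwise sums. These simplices cover $\mathrm{CB}$. The graph $T(V)$ is a subcomplex of $\mathrm{CB}$ with the same vertices.

For each plane $P$ we choose a **base line** $\ell_P\subset P$.

### 3.1 Edges

We define a map $r\colon C_1(\mathrm{CB})\to C_1(T(V))$ by replacing each edge with a path between the same endpoints.

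- An edge of $T(V)$ is left unchanged.
- An edge $L\to L'$ between lines is replaced by $L\to L\oplus L'\to L'$.
- An edge $P\to P'$ between planes is replaced by $P\to P\cap P'\to P'$.
- An edge $L\to P$ with $V=L\oplus P$ is replaced by $p_{L,P}(\ell_P)$. We call such an edge **complementary**.

**Lemma 3.1.1.** We have $\widetilde H_0(\mathrm{CB})=H_1(\mathrm{CB})=0$.

*Proof.* The complex is connected because $T(V)$ is connected.

Each edge $e$ lies, together with $r(e)$, in some $\Delta_B$. For a complementary edge, take a frame $B$ consisting of $L$, the line $\ell_P$, and a complement of $\ell_P$ in $P$. Hence $e-r(e)$ is a boundary, and $\mathrm{St}(V)\to H_1(\mathrm{CB})$ is surjective.

By Lemma 2.2.3, the group $\mathrm{St}(V)$ is generated by hexagons of frames $B$. Each of these bounds in $\Delta_B$. □

### 3.2 Triangles

**Construction 3.2.1.** We define an alternating $2$-cochain $c$ on $\mathrm{CB}$ with values in $\mathrm Q(V)$ as follows.

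1. For a frame $L_1,L_2,L_3$ we put
$$c(L_1,L_2,L_3):=c(L_2\oplus L_3,\;L_3\oplus L_1,\;L_1\oplus L_2):=[L_1,L_2,L_3].$$
2. We put $c(L,L',L\oplus L'):=0$ and $c(P\cap P',P,P'):=0$.
3. For $V=L\oplus P$ and a line $\ell\subset P$ we put
$$c(L,\ell,P):=c(L,L\oplus\ell,P):=\{L;\ell,\ell_P\}.$$

These cases cover each triangle exactly once. Indeed, a plane of $\Delta_B$ contains either one or both of two given lines of $B$. Similarly, a line of $B$ lies in either one or both of two given planes of $\Delta_B$.

**Lemma 3.2.2.**

1. We have $\pi(c(\sigma))=r(\partial\sigma)$ for every triangle $\sigma$.
2. Changing the base lines changes $c$ by a coboundary.
3. The cochain $c$ is a cocycle.

*Proof.* (1) In the first case of Construction 3.2.1, the chain $r(\partial\sigma)$ is the hexagon of the frame. In the second case it is zero. In the third case it is $p_{L,P}(\ell)-p_{L,P}(\ell_P)$, and we apply (2.3).

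(2) Let $c'$ be defined using base lines $\ell'_P$. Define a $1$-cochain by
$$b(P\to L):=\{L;\ell_P,\ell_P'\}$$
on complementary edges, and by zero on all other edges. A triangle of the third kind has exactly one complementary edge, and the other triangles have none. Hence $c'-c=\delta b$.

(3) Let $\tau$ be a tetrahedron, contained in $\Delta_B$. By (2), we may assume that the base lines of the three planes of $\Delta_B$ belong to $B$. Then the values of $c$ on $\Delta_B$ are integer multiples of $[B]$, so $c(\partial\tau)=m[B]$ for some $m\in\mathbb Z$. By (1),
$$m\,\pi[B]=r(\partial\partial\tau)=0.$$
The hexagon $\pi[B]$ is a non-zero element of the free abelian group $C_1(T(V))$, hence $m=0$. □

*Proof of Proposition 1.1.1.* By part (3) of Lemma 3.2.2, the cochain $c$ induces a map $H_2(\mathrm{CB})\to\mathrm Q(V)$. By part (1), its image lies in $\mathrm{Rel}(V)$. By part (2), the map does not depend on the base lines. Since these are the only choice we made, the map is equivariant. □

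## 4 The monoid of differential forms

Fix a subfield $F_0\subseteq F$ containing $R^\times$. All differentials are taken over $F_0$, and we abbreviate $\Omega^n_F:=\Omega^n_{F/F_0}$. In particular,
$$\mathrm{dlog}\,u=0\quad\text{for all }u\in R^\times.\tag{4.1}$$
If $F$ is finite, then $\Omega^3_F=0$ and Theorem 1.2.2 is trivial. We therefore assume that $F$ is infinite.

### 4.1 The form of a basis

For $V$ of rank $n$, let $E(V)$ be the fraction field of $\mathrm{Sym}_F(V_F^\vee)$. This is the field of rational functions on $V_F$. Coordinates identify it with $F(t_1,\dots,t_n)$ and give a decomposition
$$\Omega^1_{E(V)}=\big(E(V)\otimes_F\Omega^1_F\big)\oplus\bigoplus_{j=1}^nE(V)\,dt_j.\tag{4.2}$$

**Definition 4.1.1.** Put $\mathrm D(V):=\Omega^n_{E(V)}$. For $V=V'\oplus V''$, we multiply forms on $V'$ and $V''$ by pulling them back along the two projections and taking the wedge product. This makes $\mathrm D$ into a monoid.

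By (4.2), the group $\Omega^n_F$ embeds in $\mathrm D(V)$. We call its elements **constant**. They are fixed by $\mathrm{GL}(V)$.

**Construction 4.1.2.** For a basis $\beta=(v_1,\dots,v_n)$ of $V_F$ with dual basis $a_1,\dots,a_n$, we put
$$\varphi(\beta):=\mathrm{dlog}\,a_1\wedge\dots\wedge\mathrm{dlog}\,a_n\in\mathrm D(V).$$
A line has a generator which is unique up to $R^\times$. So by (4.1), evaluating on generators defines an alternating function $\varphi$ on $n$-tuples of independent lines. On frames it gives a homomorphism of monoids
$$\varphi\colon\mathrm{Fr}\longrightarrow\mathrm D.$$

The function $\varphi$ does not satisfy (2.1), but the error is constant.

**Lemma 4.1.3.** Let $\beta=(v_1,\dots,v_n)$ be a basis of $V_F$, and let $w=\sum_ix_iv_i$ with all $x_i\in F^\times$. Then
$$\varphi(\beta)-\sum_{i=1}^n\varphi(\beta[i\mapsto w])=\mathrm{dlog}\,x_1\wedge\dots\wedge\mathrm{dlog}\,x_n.$$

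*Proof.* Write the dual basis of $\beta$ as $a_j=x_js_j$. The dual basis of $\beta[i\mapsto w]$ has $s_i$ in position $i$ and $x_j(s_j-s_i)$ in each position $j\neq i$. Put
$$s_i^{(i)}:=s_i,\qquad s_j^{(i)}:=s_j-s_i\quad(j\neq i).$$

We expand all the forms using $\mathrm{dlog}(xs)=\mathrm{dlog}\,x+\mathrm{dlog}\,s$. We then group the terms according to the set $I$ of positions in which the second summand is taken. The form $\varphi(\beta[i\mapsto w])$ contributes to $I$ only if $i\in I$. So the set $I=\varnothing$ gives exactly the right side of the claim.

For $I\neq\varnothing$, it suffices to prove
$$\bigwedge_{j\in I}\mathrm{dlog}\,s_j=\sum_{i\in I}\bigwedge_{j\in I}\mathrm{dlog}\,s_j^{(i)}.$$
For each $i\in I$ we have $\bigwedge_{j\in I}ds_j^{(i)}=\bigwedge_{j\in I}ds_j$. The required equation therefore follows from
$$\frac1{\prod_{j\in I}s_j}=\sum_{i\in I}\frac1{s_i\prod_{j\in I\setminus\{i\}}(s_j-s_i)}.$$
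This is the partial fraction expansion of $\prod_{j\in I}(s_j-T)^{-1}$, evaluated at $T=0$. □

### 4.2 The image of the quadratic ideal

**Lemma 4.2.1.** For $P$ of rank two, we have $\varphi(J(P))\subseteq\Omega^2_F$.

*Proof.* Let $v_0,\dots,v_m=v_0$ be generators of the lines of a closed path in $\Gamma(P)$. Since $F$ is infinite, there is a vector $w\in P_F$ which lies on none of these lines. Lemma 4.1.3 gives
$$\varphi(v_{i-1},v_i)\equiv\varphi(w,v_i)-\varphi(w,v_{i-1})\pmod{\Omega^2_F}.$$
The sum of the right sides over $i=1,\dots,m$ is zero. □

From now on, $V=R^3$.

**Definition 4.2.2.** Let $N\subseteq\mathrm D(V)$ be the subgroup generated by the forms $\mathrm{dlog}\,a\wedge\eta$, where $a\colon V\to R$ is a surjective linear form and $\eta\in\Omega^2_F$.

The subgroup $N$ is stable under $\mathrm{GL}(V)$. For a decomposition $V=L\oplus P$, the coordinate function of $L$ is a surjective linear form. Since $\varphi$ is multiplicative, Lemma 4.2.1 shows that it sends the elements (2.2) into $N$. We obtain an equivariant map
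$$\overline\varphi\colon\mathrm Q(V)\longrightarrow\mathrm D(V)/N.$$

**Lemma 4.2.3.** We have $N\cap\Omega^3_F=0$.

*Proof.* Suppose that a finite sum $\omega=\sum_a\mathrm{dlog}\,a\wedge\eta_a$ is constant. Two surjective linear forms which are proportional over $F$ differ by a unit of $R$. By (4.1), they have the same $\mathrm{dlog}$. After collecting terms, we may therefore assume that the forms $a$ are pairwise non-proportional.

Write $a=\sum_j\alpha_{a,j}t_j$. In the decomposition of $\mathrm D(V)$ induced by (4.2), the component of $\omega$ in $dt_j\wedge\big(E(V)\otimes_F\Omega_F^2\big)$ vanishes. This means that
$$\sum_a\frac1a\otimes\alpha_{a,j}\eta_a=0\quad\text{in }E(V)\otimes_F\Omega^2_F.$$
The functions $1/a$ have poles along distinct hyperplanes, so they are linearly independent over $F$. Thus $\alpha_{a,j}\eta_a=0$ for all $a$ and $j$. Each $a$ has a non-zero coefficient, hence all $\eta_a$ vanish. □

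### 4.3 The invariant

By Lemma 4.2.3, we may view $\Omega^3_F$ as a subgroup of $\mathrm D(V)/N$.

**Proposition & Definition 4.3.1.** The map $\overline\varphi$ sends $\mathrm{Rel}(V)$ into $\Omega^3_F$. The resulting homomorphism
$$\Phi\colon\mathrm{Rel}(V)\longrightarrow\Omega^3_F$$
is $\mathrm{GL}(V)$-invariant.

*Proof.* Extend $\varphi$ by zero to dependent triples of lines. We claim that it then satisfies (S3) modulo $\Omega^3_F+N$.

If the four lines do not span $V_F$, then all terms vanish. Otherwise, after reordering, they are generated by a basis $\beta=(v_1,v_2,v_3)$ of $V_F$ and a vector $w=\sum_ix_iv_i$. Consider the error
$$\epsilon:=\varphi(\beta)-\sum_i\varphi(\beta[i\mapsto w]).$$
There are three cases.

- If all $x_i$ are non-zero, then $\epsilon\in\Omega^3_F$ by Lemma 4.1.3.
- Suppose that exactly one $x_i$ vanishes, say $x_3$. The three independent triples have the same third coordinate function $a_3$. Lemma 4.1.3, applied to the span of $v_1$ and $v_2$, gives
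$$\epsilon=\mathrm{dlog}\,x_1\wedge\mathrm{dlog}\,x_2\wedge\mathrm{dlog}\,a_3.$$
Write $a_3=fa$ with $f\in F^\times$ and $a\colon V\to R$ surjective. This shows that $\epsilon\in\Omega^3_F+N$.
- If only one $x_i$ is non-zero, then $w$ and $v_i$ generate the same line, and $\epsilon=0$.

By Theorem 2.2.2, the composition $\mathrm Q(V)\to\mathrm D(V)/(\Omega^3_F+N)$ therefore factors through $\mathrm{St}(V)$. So it vanishes on $\mathrm{Rel}(V)$, which proves the first statement. Invariance follows because $\overline\varphi$ is equivariant and constant forms are fixed. □

## 5 The counterexample

### 5.1 A cycle with ten triangles

Let $x_1,x_2,x_3\in R$ be non-zero, and assume that for all $i\neq j$ there is a unit $u_{ij}$ with
$$x_j\equiv u_{ij}\pmod{x_i}.$$
Let $\beta=(e_1,e_2,e_3)$ be the standard basis, and put $v:=(x_1,x_2,x_3)$. The congruences show that the $x_i$ generate the unit ideal, so $v$ generates a line.

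The tetrahedron on $e_1,e_2,e_3,v$ has the face $\beta$ and three further faces $\beta_i:=\beta[i\mapsto v]$. The face $\beta_i$ has determinant $x_i$, so it need not be a frame. We repair this by subdividing it.

**Construction 5.1.1.** Put
$$w_i:=\frac1{x_i}\Big(v-\sum_{j\neq i}u_{ij}e_j\Big).$$
This vector lies in $R^3$ by the congruences. Its $i$-th entry is $1$, so it generates a line. For $1\leqslant i,j\leqslant3$ we put $\beta_{ij}:=\beta_i[j\mapsto w_i]$. Passing from vectors to their lines, we define the chain
$$\zeta:=\beta-\sum_{i,j=1}^3\beta_{ij}.$$

**Lemma 5.1.2.** The chain $\zeta$ is a $2$-cycle in $\mathrm{CB}_3(R)$, and
$$\Phi(c(\zeta))=\mathrm{dlog}\,x_1\wedge\mathrm{dlog}\,x_2\wedge\mathrm{dlog}\,x_3.$$

*Proof.* Each coordinate of $w_i$ in the basis $\beta_i$ is a unit of $R$ divided by $x_i$. Since $\det\beta_i=x_i$, every $\beta_{ij}$ has unit determinant. So all ten triangles of $\zeta$ are frames, and $\zeta$ is a chain in $\mathrm{CB}_3(R)$.

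In the full simplex on the set of all lines, we have
$$\zeta=\Big(\beta-\sum_i\beta_i\Big)+\sum_i\Big(\beta_i-\sum_j\beta_{ij}\Big).\tag{5.1}$$
The first bracket is the boundary of the tetrahedron $(v,\beta)$, and the others are the boundaries of the tetrahedra $(w_i,\beta_i)$. Hence $\partial\zeta=0$.

By Construction 3.2.1, the element $c(\zeta)$ is the same signed sum of ten frames, viewed in $\mathrm Q(V)$. We apply $\varphi$ to (5.1) and use Lemma 4.1.3 on each bracket. The first bracket gives $\mathrm{dlog}\,x_1\wedge\mathrm{dlog}\,x_2\wedge\mathrm{dlog}\,x_3$. By (4.1), each of the other three gives
$$(-\mathrm{dlog}\,x_i)\wedge(-\mathrm{dlog}\,x_i)\wedge(-\mathrm{dlog}\,x_i)=0.\qquad\square$$

Proposition 4.3.1 and Lemma 5.1.2 together prove Theorem 1.2.2.

### 5.2 A Euclidean domain with constant units

We force the Euclidean algorithm to work by adjoining generic quotients. This device is known from constructions of exotic Euclidean domains; see for instance [CNT19]. What matters here is that the new units are algebraically independent of the original variables.

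**Construction 5.2.1.** Let $k$ be a field and put $R_0:=k[x,y,z]$. Given a unique factorization domain $R_i$, choose a variable $T_{a,b}$ for each ordered pair $(a,b)$ of non-zero elements of $R_i$ without a common prime factor. Put
$$u_{a,b}:=a+bT_{a,b},\qquad R_{i+1}:=R_i\big[\,T_{a,b},\;u_{a,b}^{-1}\;\big|\;(a,b)\,\big].$$
New variables are used at each stage. Finally, put $R:=\bigcup_iR_i$.

**Proposition 5.2.2.** Let $F$ be the fraction field of $R$, and let $F_0$ be the subfield generated by $k$ and all the elements $u_{a,b}$.

1. The ring $R$ is a unique factorization domain. If $a,b\in R$ are non-zero and have no common prime factor, then $a$ is congruent to a unit modulo $b$.
2. The ring $R$ is Euclidean and has stable rank one.
3. We have $R^\times\subset F_0$ and $F=F_0(x,y,z)$. The elements $x,y,z$ are algebraically independent over $F_0$.

*Proof.* (1) A polynomial ring over $R_i$ in any set of variables is a unique factorization domain, and the primes of $R_i$ remain prime in it. Each $u_{a,b}$ is a primitive polynomial of degree one. So it is prime, and it is not associate to any element of $R_i$.

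Inverting these primes yields a unique factorization domain $R_{i+1}$. The primes of $R_i$ remain prime in $R_{i+1}$, and non-associate primes remain non-associate. Moreover, $R_{i+1}^\times$ is generated by $R_i^\times$ and the $u_{a,b}$. Passing to the union shows that $R$ is a unique factorization domain.

If $a,b\in R_i$ have no common prime factor in $R$, then they have none in $R_i$. In that case $u_{a,b}\equiv a\pmod b$.

(2) Let $\nu(b)$ be the number of prime factors of $b\neq 0$, counted with multiplicity. Suppose that $b$ does not divide $a$. Write $a=ga'$ and $b=gb'$, where $a'$ and $b'$ have no common prime factor. Then $b'$ is not a unit. By (1), there is a $T\in R$ such that $a'+b'T$ is a unit. Hence
$$\nu(a+bT)=\nu(g)<\nu(b),$$
so $\nu$ is a Euclidean function.

Stable rank one means that for every unimodular pair $(a,b)$, some $a+bT$ is a unit. This follows from (1) if $a$ and $b$ are non-zero, and it is trivial otherwise.

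(3) The description of the units in (1) gives $R^\times\subset F_0$. Since $b\neq0$, replacing $T_{a,b}$ by $u_{a,b}$ is an affine change of variables over the fraction field of $R_i$. By induction on $i$, the elements $x,y,z$ and all the $u_{a,b}$ are algebraically independent over $k$, and they generate $F$. □

### 5.3 Failure of the connectivity conjecture

*Proof of Theorem 1.3.1.* Let $R$ and $F_0$ be as in Proposition 5.2.2. By part (3) of that proposition, $\Omega^3_{F/F_0}$ is a one-dimensional $F$-vector space with basis $dx\wedge dy\wedge dz$.

Let $f\in k[x]$ be a monic irreducible polynomial over the prime field of $k$. No two of the elements $f,y,z$ have a common prime factor. By Proposition 5.2.2(1), they satisfy the hypothesis of Theorem 1.2.2. So the image of the $\mathrm{GL}_3(R)$-invariant map
$$\Phi\circ c\colon H_2(\mathrm{CB}_3(R))\longrightarrow\Omega^3_{F/F_0}$$
contains the form
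$$\frac{f'}{f}\cdot\frac{dx\wedge dy\wedge dz}{yz}.$$
Taking $f=x$ already shows that $H_2(\mathrm{CB}_3(R))\neq0$.

There are infinitely many choices of $f$. They are separable and pairwise coprime, so the fractions $f'/f$ are linearly independent over the prime field. This proves part (1).

By Lemma 3.1.1, the spectrum $\Sigma^\infty\Sigma\,\mathrm{CB}_3(R)$ is $2$-connected, and its $\pi_3$ is $H_2(\mathrm{CB}_3(R))$. The lowest homotopy group of a homotopy orbit spectrum is the group of coinvariants. So (1.1) gives
$$\pi_3\big(\mathrm{Fil}_3\mathbf K(R)/\mathrm{Fil}_2\mathbf K(R)\big)\cong H_2(\mathrm{CB}_3(R))_{\mathrm{GL}_3(R)},$$
and part (2) follows from part (1).

Finally, $\Phi\neq0$ implies $\mathrm{Rel}(R^3)\neq0$, so $\mathrm{St}$ is not quadratic. A Koszul monoid is quadratic, which gives part (3). □
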